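\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Sharp complementarity relationships for the which-path information\\ carried by the idlers of an induced-coherence interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how well the origin of a signal photon can be inferred from the idler beams of an induced-coherence interferometer at arbitrary parametric gain. We show that the optimal distinguishability $\D_I$ and the degree of first-order coherence $g$ obey $\kappa(\nu_+)\sqrt{1-g^2}\le\D_I\le\kappa(\nu_-)\sqrt{1-g^2}$, where $\kappa(\nu)=(1+\nu)/(1+2\nu)$ and $\nu_\pm$ are the eigenvalues of the coherency matrix of the signals. The attainable pairs fill exactly the region between the circle $\D_I^2+g^2=1$ and the ellipse $4\D_I^2+g^2=1$. Heterodyne detection reaches the ellipse at every gain, and classical fields cannot go beyond it. The bounds extend to any unseeded network of crystals. The optimal constant of the lower bound, $1/2$, becomes $1/e$ when coherent seeds are allowed. We also find the optimal constant for any number of unseeded paths.
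\end{abstract}

\maketitle

\section{Introduction}

Fringes fade when the path of a photon is recorded elsewhere. The inequality $\D^2+\mathcal V^2\le1$ makes this quantitative \cite{wootters,jaeger,englert}. Here $\mathcal V$ is the visibility, and $(1+\D)/2$ is the largest probability of guessing the path from a measurement on the which-path marker. Equality holds for a pure marker. For a mixed marker there is in general no converse, because the fringes can vanish while the marker reveals nothing.

Induced coherence \cite{zou} offers a marker whose purity depends on the pump power. A crystal NLC$_1$ emits a signal $s_1$ and an idler, and the idler meets a beam splitter of amplitude transmissivity $t$. The reflected part leaves as $i_2$. The transmitted part enters a second crystal NLC$_2$, which emits the signal $s_2$ and the idler $i_3$. The degree of first-order coherence $g=|g^{(1)}_{12}|$ of the two signals is known at all gains \cite{belinsky,wiseman,kolobov}.

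Machado, Sendra, Vall\'es and Torres \cite{machado} combined the normalized signal--idler intensity correlations into a parameter $\D$, and showed that at every gain
\begin{equation}
\D^2\equiv\frac{g^{(2)}_{23}-g^{(2)}_{13}}{g^{(2)}_{23}-1}=1-g^2 .
\label{machado}
\end{equation}
They identified $\D$ with the distinguishability of the idler states at low gain, tested the relationship there, and assumed that the same formula measures distinguishability at higher gain. Theerthagiri \cite{theerthagiri} later analyzed the optimal idler measurements at low gain, with upper bounds in the presence of thermal noise. Yoon and Cho \cite{yoon} treated coherently seeded crystals in the single-pair regime. Abe and Edamatsu \cite{abe} restored equality for mixed markers by including their purification. These works leave open how much which-path information the idlers hold at finite gain, a question that bears on the debate about the quantum nature of induced coherence \cite{wiseman,shapiro,lahiri}.

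In this paper we answer that question. At any nonzero gain, no idler measurement attains $\D$ unless $\D=0$, and we replace Eq.~\eqref{machado} by a stricter, gain-dependent limit. We also prove a converse: the idlers always yield more than $\D/2$, and the factor $1/2$ is optimal. The same factor turns out to be the limit for classical fields. We then obtain the optimal converse for seeded crystals and for more than two paths.

\section{Heralded idler states in the Schr\"odinger picture}

We regard the interferometer as one example of a network with finitely many modes, built from nondegenerate crystals with undepleted pumps and from passive elements that do not mix signals with idlers. A loss is a beam splitter whose second port counts as an output. Until Sec.~\ref{sec:ext} all inputs are in the vacuum state.

The output is a pure Gaussian state with equal numbers of signal and idler photons. It is therefore created from the vacuum by the exponential of a bilinear form in signal and idler creation operators. A singular-value decomposition of this form gives \cite{braunstein}
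\begin{gather}
\ket{\Psi}=\hat S\ket{0}=\bigotimes_\mu\sum_{n\ge0}\sqrt{p_n(\nu_\mu)}\,\ket{n}_{c_\mu}\ket{n}_{b_\mu},\label{state}\\
p_n(\nu)=\frac{\nu^n}{(1+\nu)^{n+1}}.\nonumber
\end{gather}
The operator $\hat S$ is a product of two-mode squeezers, $\hat c_\mu$ and $\hat b_\mu$ are the signal and idler Schmidt modes, and $\nu_\mu>0$ are their mean photon numbers. We call the largest of these numbers $\nu_+$ and the smallest $\nu_-$.

Let $\hat a_1$ and $\hat a_2$ be the two interfering signal modes, with $N_j=\langle\hat a_j^\dagger\hat a_j\rangle>0$ and $g^{(1)}_{jk}=\langle\hat a_j^\dagger\hat a_k\rangle/\sqrt{N_jN_k}$. For the two-crystal interferometer, write $T=|t|^2$ and $v=\sinh^2G$, where $G$ is the gain of each crystal. Then \cite{wiseman}
\begin{equation}
N_1=v,\quad N_2=v(1+Tv),\quad g^2=\frac{T(1+v)}{1+Tv}.
\label{zwm}
\end{equation}
This interferometer has only two signal modes, so $\nu_\pm$ are the eigenvalues of the coherency matrix $\mathsf N_{jk}=\langle\hat a_j^\dagger\hat a_k\rangle$:
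\begin{equation}
\nu_++\nu_-=v(2+Tv),\qquad \nu_+\nu_-=v^2(1-T).
\label{nupm}
\end{equation}

A click of a weakly coupled detector in $s_j$ leaves the field in the state $\hat a_j\ket\Psi/\sqrt{N_j}$, and the idlers in
\begin{equation}
\rho_j=\Tr_s\big[\hat a_j\proj{\Psi}\hat a_j^\dagger\big]/N_j .
\label{rho}
\end{equation}
Equivalently, $\Tr(\hat E\rho_j)=\langle\hat a_j^\dagger\hat a_j\hat E\rangle/N_j$ for every idler observable $\hat E$. These are the states probed by the correlation functions in Eq.~\eqref{machado}. Attenuating the brighter signal changes neither $\rho_j$ nor $g$. We use this freedom to make the two clicks equally likely, in which case the visibility equals $g$.

A measurement that names $j$ correctly with probability $P$ has distinguishability $2P-1$. The maximum over all measurements on the idler outputs is \cite{helstrom}
\begin{equation}
\D_I=\tfrac12\|\rho_1-\rho_2\|_1 .
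\end{equation}

The pure states $\hat a_j\ket\Psi/\sqrt{N_j}$ have an overlap of modulus $g$, so their trace distance is $\sqrt{1-g^2}$. The parameter of Eq.~\eqref{machado} is thus the distinguishability available to an observer who holds the idlers \emph{and} all the undetected signal photons. This is an instance of the purification argument of Ref.~\cite{abe}, and it implies $\D_I\le\D$. From now on $\D$ stands for $\sqrt{1-g^2}$ in any network. We assume $g<1$, since otherwise $\D_I=\D=0$.

\section{The which-path marker in the Heisenberg picture}

Up to modes that are in the vacuum state, $\hat a_j=\sum_\mu u_{j\mu}\hat c_\mu$. The Bogoliubov transformation $\hat S^\dagger\hat c_\mu\hat S=\sqrt{1+\nu_\mu}\,\hat c_\mu+\sqrt{\nu_\mu}\,\hat b_\mu^\dagger$ gives
\begin{gather}
\hat a_j\ket\Psi=\sqrt{N_j}\,\hat S\,\ket0_s\ket{\phi_j},\label{marker}\\
\ket{\phi_j}=N_j^{-1/2}\sum_\mu u_{j\mu}\sqrt{\nu_\mu}\,\hat b_\mu^\dagger\ket0 .\nonumber
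\end{gather}
The markers $\ket{\phi_j}$ are single-photon states, and $\langle\phi_j|\phi_k\rangle=g^{(1)}_{jk}$ because $\hat S$ is unitary. Tracing out the signals, we obtain
\begin{equation}
\rho_j=\Big(\bigotimes_\mu\A_{\nu_\mu}\Big)\big(\proj{\phi_j}\big),
\label{amp}
\end{equation}
where $\A_\nu$ is the quantum-limited phase-insensitive amplifier of intensity gain $1+\nu$ \cite{caves}. At any gain, the heralded idlers are an amplified single photon. States of this form are familiar as photon-added thermal states \cite{agarwal} and from cloning by stimulated emission \cite{cloning}.

We use two standard properties of these amplifiers. First, gains multiply: $\A_{\nu'}\circ\A_\nu=\A_{\nu''}$ with $1+\nu''=(1+\nu)(1+\nu')$. Second, the uniform amplifier $\A_\nu^\otimes$, which applies the same gain to every mode, commutes with passive mode transformations. Equations \eqref{state} and \eqref{marker} for a single pair of modes also give
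\begin{align}
\A_\nu(\proj0)&=\sum_np_n(\nu)\proj n,\nonumber\\
\A_\nu(\proj1)&=\sum_n\frac n\nu\,p_n(\nu)\proj n .
\label{fock}
\end{align}

The difference of the two marker states has rank two and zero trace, so that
\begin{equation}
\proj{\phi_1}-\proj{\phi_2}=\D\,\big(\proj{\chi_1}-\proj{\chi_2}\big)
\label{diff}
\end{equation}
for two orthogonal modes $\chi_1$ and $\chi_2$. The uniform amplifier can be evaluated in these modes. It maps Eq.~\eqref{diff} to
\begin{equation}
\D\sum_{m,n}\frac{m-n}{\nu}\,p_m(\nu)p_n(\nu)\proj{m,n},
\label{diag}
\end{equation}
times a thermal state of the other modes. For independent thermal counts, $\E\min(m,n)=\nu^2/(1+2\nu)$, and hence $\E|m-n|=2\nu(1+\nu)/(1+2\nu)$. Therefore
\begin{gather}
\tfrac12\big\|\A^\otimes_\nu\big(\proj{\phi_1}-\proj{\phi_2}\big)\big\|_1=\kappa(\nu)\,\D,\label{uniform}\\
\kappa(\nu)=\frac{1+\nu}{1+2\nu}.\nonumber
\end{gather}
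The factor $\kappa$ decreases from $1$ to $1/2$ as $\nu$ grows, and does not depend on the markers.

\section{Measurements on the idlers}
\label{sec:meas}

The first measurement we consider amplifies each idler Schmidt mode until its total gain is $1+\nu_+$. It then counts photons in $\chi_1$ and $\chi_2$ and names the mode with more counts, breaking ties at random. Such comparisons have been used to read out amplified qubits \cite{demartini}. By Eqs.~\eqref{diag} and \eqref{uniform}, the distinguishability is exactly $\kappa(\nu_+)\D$.

The second is heterodyne detection of all idlers. By Eq.~\eqref{state}, an outcome $\{\beta_\mu\}$ leaves the signals in a coherent state with amplitudes $\beta_\mu^*\sqrt{\nu_\mu/(1+\nu_\mu)}$. The resulting amplitudes $\alpha_j$ of the modes $\hat a_j$ are distributed according to the Glauber--Sudarshan function of the signals. A click in $s_j$ multiplies the probability of the outcome by $|x_j|^2$, where $x_j=\alpha_j/\sqrt{N_j}$. Naming the larger $|x_j|$ gives
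\begin{equation}
\D_{\rm het}=\tfrac12\,\E\big||x_1|^2-|x_2|^2\big| .
\label{het}
\end{equation}
Choose phases such that $\E\,x_1^*x_2=g$, and define
\[
y_\pm=\frac{x_1\pm x_2}{\sqrt{2(1\pm g)}},\qquad z_{1,2}=\frac{y_+\pm y_-}{\sqrt2}.
\]
Then $\E\,z_j^*z_k=\delta_{jk}$ and
\begin{equation}
|x_1|^2-|x_2|^2=\D\,\big(|z_1|^2-|z_2|^2\big).
\label{white}
\end{equation}
The $z_j$ are circular Gaussian variables with zero mean, so the $|z_j|^2$ are independent unit exponentials. Their mean absolute difference is $1$, and we obtain
\begin{equation}
4\D_{\rm het}^2+g^2=1 .
\label{ellipse}
\end{equation}
Equation~\eqref{ellipse} is our first main result. It is an exact complementarity relationship, valid for every unseeded network and every gain, in which the distinguishability is set by the success rate of an actual guess.

The third measurement uses only passive optics. In the two-crystal interferometer with $0<T<1$, combine $i_2$ and $i_3$ into the modes $(\hat b_+\pm\hat b_-)/\sqrt2$ and compare their photon numbers. With a suitable relative phase, Appendix~\ref{app:bs} gives
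\begin{equation}
\D_{\rm bs}=g\,\frac{\nu_++\nu_-}{\nu_+-\nu_-}\sqrt{\kappa(\nu_+)\kappa(\nu_-)}\;\D .
\label{bs}
\end{equation}

The experiment of Ref.~\cite{machado} detected only $i_3$. The same appendix shows that the best measurement on this beam alone achieves
\begin{equation}
\D_3=\frac{\D^2}{2}\sum_np_n(N_3)\Big|\frac n{N_3}-1\Big| ,
\label{d3}
\end{equation}
where $N_3$ is its mean photon number. This tends to $\D^2$ at low gain and behaves as $\D^2/e$ at high gain. A distinguishability proportional to $\D$ therefore requires the reflected idler as well.

\section{Derivation of sharp complementarity relationships at arbitrary gain}

Because gains multiply, the channel in Eq.~\eqref{amp} is $\A^\otimes_{\nu_-}$ followed by further amplification. A channel cannot increase the trace distance, so Eq.~\eqref{uniform} gives $\D_I\le\kappa(\nu_-)\D$. The first measurement of Sec.~\ref{sec:meas} gives the opposite bound. Hence
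\begin{equation}
\frac{1+\nu_+}{1+2\nu_+}\sqrt{1-g^2}\le\D_I\le\frac{1+\nu_-}{1+2\nu_-}\sqrt{1-g^2}.
\label{main}
\end{equation}
This is our second main result. It holds for every unseeded network, and both bounds are equalities when the $\nu_\mu$ coincide. For example, a blocked idler ($T=0$) gives $\D=1$, whereas $\D_I=(1+v)/(1+2v)$.

The upper bound also holds for any source whose two signal modes are jointly thermal, with $\nu_-$ the smaller eigenvalue of their coherency matrix. Indeed, a state of the form \eqref{state} with two pairs of modes purifies the signals. Every other extension of the signal state follows from it by a channel on the idlers, which cannot increase $\D_I$. Losses, thermal backgrounds and mode mismatch are thereby covered.

Since $0<\nu_-\le\nu_+<\infty$, Eq.~\eqref{main} implies
\begin{equation}
\D_I^2+g^2<1<4\D_I^2+g^2 .
\label{region}
\end{equation}
The two-crystal interferometer already fills this whole region. To see this, fix $g$ and set $T=g^2/[1+v(1-g^2)]$, which solves Eq.~\eqref{zwm}. As $v\to0$ we have $\nu_+\to0$, so $\D_I\to\D$. As $v\to\infty$, the product $Tv$ stays bounded and Eq.~\eqref{nupm} gives $\nu_-\ge v(1-T)/(2+Tv)\to\infty$, so $\D_I\to\D/2$. The heralded states depend continuously on $v$, and every intermediate value occurs. Equation~\eqref{region} thus cannot be improved at any value of $g$.

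The ellipse in Eq.~\eqref{region} is also a classical limit. Suppose that signals and idlers have a nonnegative joint Glauber--Sudarshan function, as in a model where a classical idler locks the phase of the second crystal. Then
\begin{equation}
\rho_1-\rho_2=\E\big[(|x_1|^2-|x_2|^2)\proj\beta\big],
\end{equation}
where $\ket\beta$ is the coherent state of the idlers. By the triangle inequality, $\D_I$ is at most the right-hand side of Eq.~\eqref{het}, which depends only on the signals. Every such model that reproduces the thermal state of the signals therefore obeys
\begin{equation}
4\D_I^2+g^2\le1 .
\label{classical}
\end{equation}
By Eq.~\eqref{region}, induced coherence violates this bound at every gain. At $v=1$ and $T=1/2$, for instance, Eqs.~\eqref{bs} and \eqref{main} give $0.40<\D_I<0.49$, while $\D\approx0.58$ and the classical limit is about $0.29$.

The ratio $\D_I/\D$ stays above its classical value even in the limit $v\to\infty$ at fixed $0<T<1$. In this limit $g\to1$ and $\nu_+\to\infty$, but the second Schmidt mode remains dim: $\nu_-\to(1-T)/T$. Appendix~\ref{app:exact} gives $\D_I$ exactly at all gains, as a series, and shows that
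\begin{equation}
\lim_{v\to\infty}\frac{\D_I}{\D}=\frac{\sqrt\pi}{4}\Big\|\A_{(1-T)/T}\big(|0\rangle\langle1|+|1\rangle\langle0|\big)\Big\|_1 .
\label{limit}
\end{equation}
The norm is at most $2$. Together with Eqs.~\eqref{bs} and \eqref{main}, this yields
\begin{equation}
\frac1{\sqrt{4-2T}}\le\lim_{v\to\infty}\frac{\D_I}{\D}\le\min\Big\{\frac1{2-T},\frac{\sqrt\pi}2\Big\}.
\end{equation}
Both $\D_I$ and $\D$ tend to zero here, but their ratio remains strictly between $1/2$ and $1$. The lower value is reached with passive optics and photon counting.

\section{Extension to seeded crystals and to more than two paths}
\label{sec:ext}

We now allow arbitrary coherent states at all inputs of the network. They displace the state in Eq.~\eqref{state}, so heterodyne detection of the idlers still leaves the signals in a coherent state. Equations~\eqref{het} and \eqref{white} remain valid, but the $z_j$ acquire nonzero means. In Appendix~\ref{app:seed} we prove that $\E\big||z_1|^2-|z_2|^2\big|\ge2/e$ for all such means. Consequently,
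\begin{equation}
\frac1e\sqrt{1-g^2}\le\D_{\rm het}\le\D_I\le\sqrt{1-g^2}
\label{seeded}
\end{equation}
for all gains and all seed amplitudes.

The constant $1/e$ is optimal, even for $\D_I$. Take two crystals with $T=0$ and seed the signal input of NLC$_1$, so that $g=0$. As the seed grows, $\hat a_1\ket\Psi/\sqrt{N_1}$ differs from $\ket\Psi$, up to a phase, by a vector whose norm tends to zero. A click in $s_1$ then leaves the idlers unchanged. A click in $s_2$ changes only $i_3$, from the first state in Eq.~\eqref{fock} to the second. Hence $\D_I\to\frac12\sum_np_n(v)|n/v-1|$, which tends to $1/e$ as $v\to\infty$.

Finally, consider $M\ge2$ equally likely signal paths in an unseeded network. We define $\D_I^{(M)}=(MP-1)/(M-1)$, where $P$ is the largest probability of naming the path from the idlers. Let $\D^{(M)}$ be the same quantity for the pure markers $\ket{\phi_j}$. It depends only on the matrix $g^{(1)}_{jk}$ and is, up to normalization, the path information in the single-photon duality relation of Ref.~\cite{bagan}. Appendix~\ref{app:many} shows that
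\begin{gather}
\kappa_M(\nu_+)\,\D^{(M)}\le\D_I^{(M)}\le\D^{(M)},\label{many}\\
\kappa_M(\nu)=\frac{1}{M-1}\Big[\frac{\E\max(n_1,\dots,n_M)}{\nu}-1\Big],\nonumber
\end{gather}
where the $n_k$ are independent thermal counts of mean $\nu$. The lower bound is attained by $M$ independent crystals of equal gain. One has $\kappa_2=\kappa$ and
\begin{equation}
\inf_\nu\kappa_M(\nu)=\frac1{M-1}\Big(\frac12+\frac13+\dots+\frac1M\Big),
\label{harm}
\end{equation}
which is therefore the optimal gain-independent constant. The same number is known as the steering threshold of isotropic states under projective measurements \cite{steering}.

\section{Conclusions}

The identity $\D^2+g^2=1$ of Ref.~\cite{machado} describes the which-path information in the entire undetected field. We have determined the part that can be read from the idlers. It is a fraction between $\kappa(\nu_+)$ and $\kappa(\nu_-)$ of the total, and every fraction strictly between $1/2$ and $1$ occurs at every $g<1$. Loss of coherence thus always comes with which-path information in the idlers, however bright the beams are and whether or not the crystals are seeded.

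These results give a quantitative form to both explanations of induced coherence in an unseeded interferometer. Knowledge of the classical field amplitudes accounts for a distinguishability of exactly $\D/2$ at every gain. The excess is nonclassical in the Glauber--Sudarshan sense. It equals a further $\D/2$ in the single-photon limit, and remains a finite fraction of $\D$ at high gain for fixed $0<T<1$.

Our lower bounds assume undepleted pumps, mode-resolved signal detection and access to all idler outputs. For $\nu_+\ne\nu_-$ we have the exact value of $\D_I$ as a convergent series, but not in closed form. An experimental test of Eq.~\eqref{classical} could use the passive measurement of Sec.~\ref{sec:meas}, which requires collecting $i_2$ together with $i_3$ and resolving photon numbers.

\appendix

\section{Derivation of Eqs.~\eqref{bs} and \eqref{d3}}
\label{app:bs}

In the basis of the two Schmidt modes, and with a suitable choice of their phases,
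\begin{equation}
\proj{\phi_1}-\proj{\phi_2}=\D(\cos\theta\,\sigma_z+\sin\theta\,\sigma_x),
\label{bloch}
\end{equation}
with $\sin\theta\ge0$. Let $\mathsf n=\operatorname{diag}(\nu_+,\nu_-)$. Equation~\eqref{marker} gives $\langle\phi_j|\mathsf n|\phi_j\rangle=(\mathsf N^2)_{jj}/N_j$, which equals $N_1+g^2N_2$ for $j=1$ and $N_2+g^2N_1$ for $j=2$. Taking the trace of Eq.~\eqref{bloch} with $\mathsf n$, we find $(\nu_+-\nu_-)\cos\theta=(N_1-N_2)\D$. Since $(\nu_+-\nu_-)^2=(N_1-N_2)^2+4g^2N_1N_2$, it follows that
\begin{equation}
\sin\theta=g\,\frac{\nu_++\nu_-}{\nu_+-\nu_-}\ge g .
\label{theta}
\end{equation}

Let $\tau(\mathsf C)$ be the thermal state of the idlers with $\mathsf C_{\mu\mu'}=\langle\hat b_{\mu'}^\dagger\hat b_\mu\rangle$. The amplifier in Eq.~\eqref{amp} maps it to $\tau(\mathsf n+\Gamma\mathsf C\Gamma)$, where $\Gamma=(1+\mathsf n)^{1/2}$. Moreover, $\tau(\epsilon\proj\phi)=(1-\epsilon)\proj0+\epsilon\proj\phi+O(\epsilon^2)$ in trace norm. Hence
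\begin{equation}
\rho_j=\tau(\mathsf n)+\partial_\epsilon\,\tau\big(\mathsf n+\epsilon\,\Gamma\proj{\phi_j}\Gamma\big)\big|_{\epsilon=0}.
\label{tangent}
\end{equation}

We need the mean of $\hat\Sigma=\operatorname{sgn}(\hat n_1-\hat n_2)$ in a thermal state, where $\hat n_{1,2}$ count the two output modes. Write $\mathsf C$ in the basis of these modes. For $|z|=1$, the generating function of thermal light \cite{mandelwolf} gives
\begin{align}
\langle z^{\hat n_1-\hat n_2}\rangle^{-1}&=\det\big[1+\mathsf C\operatorname{diag}(1-z,1-z^{-1})\big]\nonumber\\
&=1+A(1-z)+B(1-z^{-1}),
\end{align}
with $A=\mathsf C_{11}+\det\mathsf C$ and $B=\mathsf C_{22}+\det\mathsf C$. Put $x=A-B=\langle\hat n_1-\hat n_2\rangle$. The same function describes two independent thermal counts with means $m_{1,2}\ge0$, fixed by
\[
m_1-m_2=x,\qquad(1+m_1+m_2)^2=1+2(A+B)+x^2 .
\]
For such counts, summing a geometric series shows that the first exceeds the second with probability $m_1/(1+m_1+m_2)$. Since $1+2(A+B)=\det(1+2\mathsf C)$,
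\begin{equation}
\Tr[\hat\Sigma\,\tau(\mathsf C)]=\frac{x}{\sqrt{\det(1+2\mathsf C)+x^2}} .
\label{sign}
\end{equation}

For the outputs $(\hat b_+\pm\hat b_-)/\sqrt2$, we have $x=0$ at $\mathsf C=\mathsf n$. By Eq.~\eqref{bloch}, the values of $\partial_\epsilon x$ for $j=1$ and $j=2$ differ by $2\D\sin\theta\sqrt{(1+\nu_+)(1+\nu_-)}$. Equations~\eqref{tangent} and \eqref{sign} then give
\[
\D_{\rm bs}=\tfrac12\Tr[\hat\Sigma(\rho_1-\rho_2)]=\D\sin\theta\sqrt{\kappa(\nu_+)\kappa(\nu_-)},
\]
which is Eq.~\eqref{bs}.

To obtain Eq.~\eqref{d3}, trace Eq.~\eqref{tangent} over $i_2$. The heralded state of $i_3$ is diagonal, with probabilities $p_n(N_3)+\delta_j\,p_n'(N_3)$ for some constant $\delta_j$. Its mean photon number is $N_3g^{(2)}_{j3}$, so $\delta_j=N_3(g^{(2)}_{j3}-1)$. The expressions of Ref.~\cite{machado} simplify to $g_{23}^{(2)}-1=(1+N_3)/N_3$, with $N_3=v(1+T+Tv)$. Equation~\eqref{machado} then gives $\delta_2-\delta_1=(1+N_3)\D^2$. Using $p_n'(N)=p_n(N)(n-N)/[N(1+N)]$, we arrive at Eq.~\eqref{d3}.

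\section{Exact distinguishability and its high-gain limit}
\label{app:exact}

Equations~\eqref{state} and \eqref{marker} give
\begin{gather}
\A_\nu(|1\rangle\langle0|)=\sum_{n\ge0}w_n(\nu)\,|n+1\rangle\langle n|,\\
w_n(\nu)=p_n(\nu)\sqrt{\frac{n+1}{1+\nu}} .\nonumber
\end{gather}
Applying the amplifier to Eq.~\eqref{bloch} produces an operator that is block diagonal in the total photon number $n$. Thus
\begin{equation}
\D_I=\frac{\D}{2}\sum_{n\ge1}\|J_n\|_1 ,
\label{series}
\end{equation}
where $J_n$ is real, symmetric and tridiagonal in the basis $\ket{n-k,k}$, $0\le k\le n$, with
\begin{align}
(J_n)_{kk}&=\cos\theta\;p_{n-k}(\nu_+)p_k(\nu_-)\Big(\frac{n-k}{\nu_+}-\frac k{\nu_-}\Big),\nonumber\\
(J_n)_{k,k+1}&=\sin\theta\;w_{n-1-k}(\nu_+)\,w_k(\nu_-).
\end{align}

Let $v\to\infty$ at fixed $0<T<1$. Equation~\eqref{theta} gives $\sin\theta\to1$. The diagonal entries change $\sum_n\|J_n\|_1$ by at most $2|\cos\theta|$, which tends to zero.

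Set $w_m=0$ for $m<0$ and regard each $J_n$ as a semi-infinite matrix. The sequence $w_m(\nu_+)$ is unimodal, so its total variation is $2\max_mw_m(\nu_+)=O(1/\nu_+)$. Replacing $w_{n-1-k}(\nu_+)$ by $w_{n-1}(\nu_+)$ therefore changes $\sum_n\|J_n\|_1$ by at most
\[
4\max_mw_m(\nu_+)\sum_kk\,w_k(\nu_-),
\]
which tends to zero because $\nu_-$ has a finite limit. After this replacement, every block is $w_{n-1}(\nu_+)\sin\theta$ times the same operator $\A_{\nu_-}(|0\rangle\langle1|+|1\rangle\langle0|)$. Finally,
\[
\sum_mw_m(\nu_+)\to\int_0^\infty\sqrt y\,e^{-y}dy=\frac{\sqrt\pi}2 ,
\]
and Eq.~\eqref{limit} follows.

\section{Derivation of Eq.~\eqref{seeded}}
\label{app:seed}

Let $z=(z_1,z_2)$ be a complex Gaussian vector with circular fluctuations and $\E\,zz^\dagger=1$. We show that $Q=|z_1|^2-|z_2|^2$ satisfies $\E|Q|\ge2/e$.

Rotate $z$ unitarily into $(\xi,\zeta)$ such that $\E\xi=m\ge0$ and $\E\zeta=0$. The covariance matrix is then $\operatorname{diag}(1-m^2,1)$. Hence $\zeta$ is a standard complex Gaussian variable, independent of $\xi$, and it remains so if we absorb into it any phase that depends on $\xi$. Up to an overall sign,
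\begin{equation}
Q=\cos\vartheta\,(|\xi|^2-|\zeta|^2)+2\sin\vartheta\,|\xi|\operatorname{Re}\zeta
\end{equation}
for some $0\le\vartheta\le\pi/2$. By continuity we may assume $\vartheta<\pi/2$.

Put $\gamma=\E|\xi|$. For $s\ge0$, the inequality $e^{-y}\le1/(1+y)$ gives
\[
\E\,e^{-s|\xi|^2}=\frac{\exp\big[-\frac{sm^2}{1+s(1-m^2)}\big]}{1+s(1-m^2)}\le\frac1{1+s}.
\]
The representation $\sqrt r=(2\sqrt\pi)^{-1}\int_0^\infty(1-e^{-sr})s^{-3/2}ds$ then yields $\gamma\ge\sqrt\pi/2$. Averaging $Q$ over $\xi$ and using Jensen's inequality, we find
\begin{gather}
\E|Q|\ge\cos\vartheta\;F(\Lambda),\qquad\Lambda=\gamma^2\tan^2\vartheta,\label{jensen}\\
F(\Lambda)=\E\big|1+\Lambda-|\zeta-\sqrt\Lambda|^2\big| .\nonumber
\end{gather}

To bound $F$, let $\Pi_R$ and $\Pi'_\Lambda$ be independent Poisson variables with means $R$ and $\Lambda$. The variable $Y=|\zeta-\sqrt\Lambda|^2$ is a Poisson mixture of gamma variables, with random shape $1+\Pi'_\Lambda$. A gamma variable $Y_k$ of shape $k+1$ satisfies
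\[
\E(R-Y_k)_+=\E(\Pi_R-k-1)_+ ,
\]
because both sides vanish at $R=0$ and have derivative $\Pr(\Pi_R\ge k+1)$. At $R=1+\Lambda$, both $R-Y$ and
\[
X=\Pi_{1+\Lambda}-\Pi'_\Lambda-1
\]
have zero mean. Therefore $F(\Lambda)=\E|X|$ and $F(0)=2/e$. Write $q_k=\Pr(X=k)$. As $\Lambda$ grows, $X$ makes steps $\pm1$ at unit rate each, so
\begin{equation}
F'(\Lambda)=\E\big(|X+1|+|X-1|-2|X|\big)=2q_0 .
\end{equation}

We claim that $q_0$ is the largest of the $q_k$. The Poisson identity $\E[\Pi_Rf(\Pi_R)]=R\,\E f(\Pi_R+1)$ gives $q_0=(1+\Lambda)q_{-1}-\Lambda q_1$, that is,
\[
q_0-q_{-1}=\Lambda(q_{-1}-q_1).
\]
The sequence $q_k$ is a convolution of log-concave sequences and is therefore log-concave. For $\Lambda>0$, the inequality $q_{-1}<q_1$ would give $q_0<q_{-1}<q_1$, which is impossible. Hence $q_0\ge q_{-1}\ge q_1$, and log-concavity proves the claim. In addition $q_0\le1/e$, because $X$ is the sum of $\Pi_1$ and an independent variable.

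Choose an integer $L$ within $1/2$ of $1/(2q_0)$. Then
\begin{align}
F=\sum_{k\ge0}\Pr(|X|>k)&\ge\sum_{k=0}^{L-1}\big[1-(2k+1)q_0\big]\nonumber\\
&=L-L^2q_0\ge\frac{1-q_0^2}{4q_0}.
\end{align}
Thus $(F^2)'=4q_0F\ge1-e^{-2}$, and $F^2\ge4e^{-2}+(1-e^{-2})\Lambda$. Substituting into Eq.~\eqref{jensen},
\begin{equation}
(\E|Q|)^2\ge\frac4{e^2}\cos^2\vartheta+\frac\pi4(1-e^{-2})\sin^2\vartheta\ge\frac4{e^2},
\end{equation}
since $\frac\pi4(1-e^{-2})>0.67$ and $4/e^2<0.55$. With Eqs.~\eqref{het} and \eqref{white}, this proves $\D_{\rm het}\ge\D/e$.

\section{Derivation of Eqs.~\eqref{many} and \eqref{harm}}
\label{app:many}

The upper bound follows from Eq.~\eqref{amp}, since a channel cannot increase the probability of a correct guess.

For the lower bound, let $\{E_j\}$ be an optimal measurement for the markers, with success probability $P_0$. Define $\ket{f_j}=E_j\ket{\phi_j}/\sqrt{\langle\phi_j|E_j|\phi_j\rangle}$, or zero if the denominator vanishes. The Cauchy--Schwarz inequality gives $\proj{f_j}\le E_j$, so the Gram matrix of the $f_j$ is at most the identity. After adding $M$ vacuum modes, we can therefore extend the $f_j$ to orthonormal modes $\chi_j$. The probabilities $r_{jk}=|\langle\chi_k|\phi_j\rangle|^2$ satisfy $\sum_kr_{jk}\le1$ and $\sum_jr_{jj}=MP_0$.

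Amplify all modes to the total gain $1+\nu_+$, count photons in $\chi_1,\dots,\chi_M$, and name the largest count, breaking ties at random. The amplifier is phase covariant in each mode, so coherences between these modes do not affect the counts. By Eq.~\eqref{fock} and symmetry, a marker photon in $\chi_k$ leads to the guess $k$ with probability
\[
\frac{\E\max(n_1,\dots,n_M)}{M\nu_+}=\frac{1+(M-1)\kappa_M}{M},
\]
where $\kappa_M=\kappa_M(\nu_+)$. It leads to each other guess with probability $(1-\kappa_M)/M$. A marker photon outside these modes leads to a uniform guess. Path $j$ is thus named correctly with probability
\[
\frac1M+\kappa_M\Big(r_{jj}-\frac1M\sum_kr_{jk}\Big)\ge\frac1M+\kappa_M\Big(r_{jj}-\frac1M\Big).
\]
Averaging over $j$ proves Eq.~\eqref{many}.

For $M$ independent crystals with mean photon number $\nu$, the markers are orthogonal and $\D^{(M)}=1$. The states $\rho_j$ are diagonal, with probabilities $(n_j/\nu)\prod_kp_{n_k}(\nu)$. Naming the largest count is then the maximum-likelihood rule, so $\D_I^{(M)}=\kappa_M(\nu)$. Further amplification cannot improve this optimum, and hence $\kappa_M$ is nonincreasing in $\nu$. As $\nu\to\infty$, the variables $n_k/\nu$ converge to independent unit exponentials, with uniformly bounded second moments. The maximum of these exponentials has mean $1+1/2+\dots+1/M$, which gives Eq.~\eqref{harm}.

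\end{document}
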